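\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\carm}{c_{\mathrm{Arm}}}

\begin{document}

\title[The phase transition for planar shot noise fields]{A short proof of the phase transition for \\ planar symmetric shot noise fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lachi\`eze-Rey and Muirhead on planar symmetric shot noise fields: the critical level for percolation is zero, and box-crossing and one-arm estimates hold at that level. The proof studies the height at which a rectangle is crossed, and needs no Morse theory, quasi-independence theorem or differential inequality. It also removes the assumption that the marks are log-concave, which answers a question of those authors.
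\end{abstract}

\maketitle

{\bf Keywords:} Shot noise, level set percolation, crossing height, OSSS inequality

{\bf AMS:} 60K35, 60G60

\section{Introduction}

Let $\mathcal P$ be a Poisson point process of unit intensity in the plane, and give its points independent \textit{marks} $Y_i$ with a common law $\mu$. For a \textit{kernel} $g:\R^2\to\R$, the associated \textit{shot noise field} is
\[ f(x)=\sum_{i\in\mathcal P}Y_i\,g(x-i). \]
We ask for which levels $\ell$ the excursion set $\{f+\ell\ge0\}$ has an unbounded connected component. When $\mu$ is symmetric, $f$ and $-f$ have the same law, so planar duality suggests that the threshold is $\ell=0$. Lachi\`eze-Rey and Muirhead \cite{LM} confirmed this for log-concave marks. We reprove their theorem by a shorter route, on which log-concavity is never needed.

\subsection{The phase transition with respect to the level}
The following hypotheses, taken from \cite{LM}, are in force throughout.

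\begin{condition}\label{c:1} $\,$
\begin{itemize}
\item (Mark) A variable $Y$ with law $\mu$ is symmetric, and $\E e^{\theta|Y|}<\infty$ for some $\theta>0$.
\item (Kernel) The function $g$ is non-negative, of class $C^2$, and invariant under the symmetries of the square $[-1,1]^2$. For some $\alpha>3$ and $C>0$,
\[ |\partial^kg(x)|\le C(1+|x|)^{-\alpha-|k|},\qquad x\in\R^2,\ |k|\le2 . \]
\item (Density) The law of $(f(0),\nabla f(0))$ on $\R^3$ has a bounded density.
\end{itemize}
\end{condition}

Write $B(x,r)$ for the closed disc with centre $x$ and radius $r$, and put $B(r)=B(0,r)$.

\begin{theorem}\label{t:main}
Under Condition \ref{c:1} the following hold.
\begin{enumerate}
\item If $\ell\le0$, then almost surely every component of $\{f+\ell\ge0\}$ is bounded. For any $\ell\in\R$, the same is true of $\{f=\ell\}$.
\item If $\ell>0$, then almost surely exactly one component of $\{f+\ell\ge0\}$ is unbounded.
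\item Given $\rho>0$, the probability that $\{f\ge0\}$ crosses $[0,R]\times[0,\rho R]$ horizontally is bounded away from $0$ and $1$, uniformly in $R\ge1$.
\item There exist $C,\carm>0$ such that, whenever $1\le r\le R$,
\[ \P\big(\{f\ge0\}\text{ connects }B(r)\text{ to }\partial B(R)\big)\le C(r/R)^{\carm}. \]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{LM}, except that statement (2) is proved there only for log-concave $\mu$. Whether it holds in general is \cite[Question 1.5]{LM}. One case that is now covered is $g(x)=(1+|x|^2)^{-\alpha/2}$ with marks $\pm1$, for which the density hypothesis is checked in \cite[Appendix A.2]{LM}.

\subsection{Relationship to previous work}
Our overall plan is that of \cite{LM}, which follows Muirhead and Vanneuville \cite{MV}. Box-crossing estimates give one-arm decay, and one-arm decay gives an exploration algorithm that is unlikely to reveal any given region. The OSSS inequality \cite{OSSS} then gives a sharp threshold, a method due to Duminil-Copin, Raoufi and Tassion \cite{DRT}. The simplification comes from three changes.

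\smallskip
\textit{A gradient step replaces quasi-independence.} In \cite{LM}, crossing events at level zero are decoupled by means of the stratified Morse lemma and concentration inequalities for Poisson integrals. We instead move a crossing one step along $\nabla f$. This shows that crossings occur with positive probability at a height of nearly $R^{-2}$. By a second moment bound, distant Poisson points contribute only $R^{1-\alpha}$, which is too little to destroy them.

\smallskip
\textit{The OSSS inequality is applied to a height rather than to an event.} We show directly that the height at which a large rectangle is crossed is unlikely to exceed $\ell>0$. There is then no need for a discretised Poisson process, shifted marks, a Russo-type inequality, or an integration in a parameter.

\smallskip
\textit{Influences are bounded by sliding a point.} A point added in the middle of an empty disc has no effect. The effect of a point added elsewhere is therefore an integral of derivatives with respect to its position, and such derivatives are easy to sum. This takes the place of log-concavity.

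\smallskip
Several ingredients are borrowed. Concentration of crossing heights was used for Gaussian fields in \cite{Riv,MRV}, where it comes from hypercontractivity. Proposition \ref{p:osss} is a version of the Poisson OSSS inequality of Last, Peccati and Yogeshwaran \cite{LPY}; we include its proof. Exploration from a random line appears in \cite{AB,MV,LM}, and decoupling at the price of a small change of level in \cite{MV,LM2}. The first step of Proposition \ref{p:rsw} is a variant of the bound on critical points in \cite{LM}. The sliding argument seems to be new, though it is in the spirit of the comparisons between pivotal events made by Aizenman and Grimmett \cite{AG}.

\smallskip
Apart from textbook facts, the only result that we use without proof is the general Russo--Seymour--Welsh theorem of K\"ohler-Schindler and Tassion \cite{KT}. The proof in \cite{LM} invokes Tassion's earlier theorem \cite{Tas} at the same point, and notes that \cite{KT} would also serve. No result of \cite{LM} enters our proof. We do not consider the further results of \cite{LM} on stretched-exponential crossing bounds and on varying the intensity of positive marks.

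\subsection{Outline of the paper}
Section \ref{s:prelim} introduces crossing heights and a tail bound. Section \ref{s:zero} proves statements (1), (3) and (4) of Theorem \ref{t:main}, and Section \ref{s:level} proves statement (2).

\section{Preliminary results}\label{s:prelim}

The positive constants $c,C$ may change from line to line. They may depend on $g$, $\mu$ and fixed parameters such as $\ell$, but not on the scales. We write $\|u\|_D=\sup_D|u|$.

\subsection{Standard tools}
The marked points form a Poisson process $\eta=\{(i,Y_i)\}$ with intensity $dz\,\mu(dy)$. We use the \textit{Mecke formula} \cite[Theorem 4.1]{LP}: for measurable $\varphi\ge0$,
\[ \E\sum_{(z,y)\in\eta}\varphi\big(z,y,\eta\setminus\{(z,y)\}\big)=\iint\E\,\varphi(z,y,\eta)\,dz\,\mu(dy). \]
The \textit{Harris inequality} \cite[Theorem 20.4]{LP} says that events which are increasing in the points with $y\ge0$ and decreasing in those with $y<0$ are positively correlated. Since $g\ge0$, it applies to events that are increasing in $f$.

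For bond percolation on $\Z^2$, let $\mathcal C(m,n)$ be the event that an open path crosses the rectangle $[-m,m]\times[-n,n]$ horizontally.

\begin{theorem}[{\cite[Theorem 1]{KT}}]\label{t:kt}
For each integer $m\ge1$ there is an increasing homeomorphism $\psi_m$ of $[0,1]$ with the following property. Every positively associated bond percolation measure that is invariant under the symmetries of $\Z^2$ satisfies
\[ \P(\mathcal C(mn,n))\ge\psi_m\big(\P(\mathcal C(n,mn))\big),\qquad n\ge1 . \]
\end{theorem}

\subsection{Crossing heights}
For a closed rectangle $D$ parallel to the axes and a continuous function $u$, define the \textit{crossing height}
\[ H_D(u)=\sup_\gamma\min_{x\in\gamma}u(x), \]
where $\gamma$ ranges over paths in $D$ from the left side to the right side. Define $V_D(u)$ in the same way with vertical crossings. Then $\{u>t\}$ crosses $D$ horizontally if and only if $H_D(u)>t$. A horizontal crossing by $\{u\ge t\}$, whether by a path or by a connected set, implies $H_D(u)\ge t$. Also $|H_D(u)-H_D(v)|\le\|u-v\|_D$.

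Planar duality reads $H_D(u)=-V_D(-u)$. Indeed, `$\le$' holds because horizontal and vertical crossings meet. If we had $H_D(u)<t<-V_D(-u)$, we could colour a fine hexagonal tiling of $D$ by the sign of $u-t$, and uniform continuity would contradict the fact that a game of Hex has a winner. The law of $f$ is invariant under translations, the symmetries of the square, and $f\mapsto-f$. Hence, if $D'$ is the rotation of $D$ by $\pi/2$,
\begin{equation}\label{e:dual}
H_D(f)\stackrel{d}{=}-H_{D'}(f).
\end{equation}

\subsection{A tail bound}
For $s\ge0$ set
\[ M_s(x)=\sum_{i\in\mathcal P:\,|x-i|\ge s}|Y_i|\,(1+|x-i|)^{-\alpha}. \]

\begin{lemma}\label{l:tail}
For all $s,t\ge0$ and $R\ge1$,
\[ \P\big(\|M_s\|_{B(R)}>t\big)\le CR^2\exp\big(C(1+s)^2-ct(1+s)^\alpha\big). \]
In particular, $\E\|M_0\|_{B(R)}\le C\log 2R$.
\end{lemma}

\begin{proof}
By stationarity and a union bound we may take $R=1$. On $B(1)$ we have, term by term, $M_s\le\sum_i|Y_i|w(i)$, where $w(z)=2^\alpha(1+|z|)^{-\alpha}\mathbf 1_{|z|\ge s-1}$. This function satisfies $w\le4^\alpha(1+s)^{-\alpha}$ and $\int w\le C(1+s)^{2-\alpha}$. Take $\lambda=\theta4^{-\alpha}(1+s)^\alpha$. Then $\lambda w\le\theta$, so convexity gives $\E e^{\lambda w(z)|Y|}-1\le C\lambda w(z)$. By the exponential formula for Poisson sums,
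\[ \E\exp\Big(\lambda\sum_i|Y_i|w(i)\Big)=\exp\int\big(\E e^{\lambda w(z)|Y|}-1\big)\,dz\le e^{C(1+s)^2}. \]
Markov's inequality gives the first claim, and integrating it in $t$ gives the second.
\end{proof}

The same majorant shows that the series for $\partial^kf$, $|k|\le2$, almost surely converge locally uniformly. Thus $f$ is $C^2$, and $|\partial^kf|\le CM_0$.

\section{Critical behaviour at the zero level}\label{s:zero}

\subsection{Box-crossing estimates}
We prove that rectangles are crossed at a small positive height.

\begin{proposition}\label{p:rsw}
For all $a,b>0$ there is a $c>0$ such that, for $R\ge1$ and $D=[0,aR]\times[0,bR]$,
\[ \P\big(H_D(f)>c\,(R\log2R)^{-2}\big)\ge c . \]
\end{proposition}

\begin{proof}
Put $h=bR/2$, $S=[-h-1,h+1]^2$ and $S^+=[-h-2,h+2]^2$. Fix an integer $m\ge\max\{a/b,1+4/b\}$, so that $2mh\ge aR$ and $mh\ge h+2$. Let $G$ be the event that $|\nabla f|$ and the operator norm of $\nabla^2f$ are at most $K$ on $S^+$. By Lemma \ref{l:tail} we can choose $K=C\log2R\ge1$ so that $\P(G)\ge7/8$. Let $\delta=c(R\log2R)^{-2}\le1$, with $c$ to be chosen.

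\smallskip
\noindent\textbf{Step 1: Flat points are rare.} Call $x$ \textit{flat} if $|f(x)|\le\delta$ and $|\nabla f(x)|\le2\sqrt{K\delta}$. If $G$ occurs and $x\in S$ is flat, then throughout the disc $B(x,\sqrt{\delta/K})\subset S^+$ we have
\[ |\nabla f|\le3\sqrt{K\delta}\qquad\text{and}\qquad|f|\le4\delta . \]
By the density hypothesis, the subset of $S^+$ where these two bounds hold has expected area at most $CR^2K\delta^2$. The disc has area $\pi\delta/K$, so Markov's inequality gives
\[ \P\big(G\cap\{S\text{ contains a flat point}\}\big)\le CR^2K^2\delta . \]
We choose $c$ so that this is at most $1/8$.

\smallskip
\noindent\textbf{Step 2: Raising a crossing.} By \eqref{e:dual}, $\P(H_S(f)\ge0)\ge1/2$. So with probability at least $1/4$, the event $G$ occurs, $S$ has no flat point, and $S$ has a horizontal crossing $\gamma$ in $\{f>-\delta\}$. On this event the continuous map $\Phi(x)=x+\nabla f(x)/K$ moves each $x\in S$ by at most $1$, and Taylor's formula gives
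\[ f(\Phi(x))\ge f(x)+\frac{|\nabla f(x)|^2}{2K}. \]
Each $x\in\gamma$ has either $f(x)>\delta$ or $|\nabla f(x)|^2>4K\delta$, and in both cases $f(\Phi(x))>\delta$. The path $\Phi(\gamma)$ stays in $S^+$ and runs from $\{x_1\le-h\}$ to $\{x_1\ge h\}$. Hence $\{f>\delta\}$ crosses $[-h,h]\times[-mh,mh]$ horizontally with probability at least $1/4$.

\smallskip
\noindent\textbf{Step 3: The long direction.} Declare an edge of the lattice $(h/n)\Z^2$ open if $f>\delta$ along it. This percolation model is invariant and, by the Harris inequality, positively associated. Since $\{f>\delta\}$ is an open set, the crossing from Step 2 can be replaced by an open lattice crossing for all large $n$. Thus $\liminf_n\P(\mathcal C(n,mn))\ge1/4$ by Fatou's lemma. By Theorem \ref{t:kt}, $\{f>\delta\}$ crosses $[-mh,mh]\times[-h,h]$ horizontally with probability at least $\psi_m(1/4)>0$. Such a crossing contains a horizontal crossing of a fixed translate of $D$.
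\end{proof}

\subsection{One-arm decay}
A \textit{circuit} is a closed curve with non-zero winding number about the origin.

\begin{proposition}\label{p:circ}
There exist $C,\carm>0$ such that, for $1\le r\le R$,
\[ \P\big(\{f>0\}\text{ contains no circuit in }\{r<|x|<R\}\big)\le C(r/R)^{\carm}. \]
\end{proposition}

\begin{proof}
For $s\ge1$ consider the square annuli
\[ A_s=\{s\le|x|_\infty\le2s\}\qquad\text{and}\qquad W_s=\{s/2\le|x|_\infty<4s\}, \]
and put $\delta_s=c(s\log2s)^{-2}$. The annulus $A_s$ is the union of four $4s\times s$ rectangles, and lengthwise crossings of all four contain a circuit. By Proposition \ref{p:rsw} and the Harris inequality, $\{f>\delta_s\}$ contains a circuit in $A_s$ with probability at least some $c_0>0$.

Let $F_s=\sum_{i\notin W_s}Y_i\,g(\cdot-i)$. The marks are centred, so for $x\in A_s$ and $|k|\le2$,
\[ \E|\partial^kF_s(x)|^2=\E[Y^2]\int_{\R^2\setminus W_s}|\partial^kg(x-z)|^2\,dz\le Cs^{2-2\alpha-2|k|}. \]
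The Sobolev embedding $W^{2,2}\subset L^\infty$ on $A_1$, rescaled by $s$, gives
\[ \E\|F_s\|_{A_s}^2\le C\sum_{|k|\le2}s^{2|k|-2}\int_{A_s}\E|\partial^kF_s(x)|^2\,dx\le Cs^{2-2\alpha}. \]
Since $\alpha>3$, it follows that
\begin{equation}\label{e:far}
\P\big(\|F_s\|_{A_s}>\delta_s/2\big)\le Cs^{6-2\alpha}(\log2s)^4\le Cs^{3-\alpha}.
\end{equation}

Let $E_s$ be the event that $\{f-F_s>\delta_s/2\}$ contains a circuit in $A_s$. It depends only on the marked points in $W_s$, and $\P(E_s)\ge c_0/2$ for large $s$ by \eqref{e:far}. If $E_s$ occurs and $\|F_s\|_{A_s}\le\delta_s/2$, then $f>0$ on that circuit.

We may assume that $R/r$ is large. Consider those scales $s_j=8^j\sqrt{rR}$, $j\ge0$, for which $3s_j\le R$. Their number is $n\ge\log_8(\sqrt{R/r}/3)$, and $s_0\ge\sqrt{R/r}$. The annuli $A_{s_j}$ lie in $\{r<|x|<R\}$. The annuli $W_{s_j}$ are disjoint, so the events $E_{s_j}$ are independent. The probability in the statement is therefore at most
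\[ (1-c_0/2)^n+C\sum_js_j^{3-\alpha}\le C(r/R)^{\carm}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}\,(1), (3) and (4)]
A circuit in $\{f<0\}\cap\{r<|x|<R\}$ prevents $\{f\ge0\}$ from connecting $B(r)$ to $\partial B(R)$. So (4) follows from Proposition \ref{p:circ} applied to $-f$. Letting $R\to\infty$ for each integer $r$ shows that almost surely $\{f\ge0\}$, and likewise $\{f\le0\}$, has only bounded components. Every set in (1) is contained in one of these two. In (3), the crossing probability of the rectangle $D$ lies between $\P(H_D(f)>0)$ and $\P(H_D(f)\ge0)=1-\P(H_{D'}(f)>0)$, where we used \eqref{e:dual}. Proposition \ref{p:rsw} bounds both.
\end{proof}

\section{The phase transition at positive levels}\label{s:level}

The remaining statement rests on the following estimate.

\begin{theorem}\label{t:sharp}
For each $\ell>0$ there exist $c,C>0$ such that, for $R\ge1$,
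\[ \P\big(\{f+\ell>0\}\text{ crosses }[0,2R]\times[0,R]\text{ horizontally}\big)\ge1-CR^{-c}. \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}\,(2)]
By Theorem \ref{t:sharp} and the Borel--Cantelli lemma, almost surely $\{f+\ell>0\}$ crosses $[0,2^{k+1}]\times[0,2^k]$ horizontally for all large even $k$, and $[0,2^k]\times[0,2^{k+1}]$ vertically for all large odd $k$. Consecutive crossings meet, so their union is connected and unbounded. By Proposition \ref{p:circ}, almost surely every disc $B(n)$ is surrounded by a circuit in $\{f>0\}$. Any two unbounded components of $\{f+\ell\ge0\}$ meet a common such circuit, and so coincide.
\end{proof}

We turn to Theorem \ref{t:sharp}. Fix $\ell>0$, let $R$ be large, and put $D=[0,R]\times[0,2R]$. By \eqref{e:dual}, and because $\ell$ is arbitrary, it suffices to prove that
\begin{equation}\label{e:goal}
\P\big(H_D(f)\ge3\ell\big)\le CR^{-c}.
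\end{equation}

We truncate the kernel at the range
\[ r=(\log R)^{1/3}. \]
Fix a smooth $\chi:\R^2\to[0,1]$ that equals $1$ on $B(1/2)$ and vanishes for $|x|\ge1$. Let $f_r$ be the field built from $\eta$ with the kernel $g_r(x)=g(x)\chi(x/r)$. Since $|f-f_r|\le CM_{r/2}$ and $r^\alpha/\log R\to\infty$, Lemma \ref{l:tail} gives
\begin{equation}\label{e:trunc}
\P\big(\|f-f_r\|_D>\ell\big)\le R^{-1}.
\end{equation}
Our object of study is the integrable random variable
\[ Z=Z(\eta)=\max\{H_D(f_r)-\ell,\,0\}. \]
It is a $1$-Lipschitz function of $f_r$ for the norm $\|\cdot\|_D$, and only points within distance $r$ of $D$ affect it. Define the effect of adding a point, and the \textit{influence} of a set $Q\subset\R^2$, by
\[ \Delta(z,y)=Z(\eta\cup\{(z,y)\})-Z(\eta),\qquad I(Q)=\int_Q\int_\R\E|\Delta(z,y)|\,\mu(dy)\,dz . \]

\subsection{The OSSS inequality}
A \textit{tile} is a closed square of the grid $r\Z^2$ that meets $B(4R)$. An \textit{algorithm} reveals the marked points in distinct tiles, one tile at a time. It chooses the next tile, or stops, on the basis of what it has seen. It \textit{determines} $Z$ if $Z$ is a function of what it has seen when it stops. Let $\delta_Q$ be the probability that it reveals the tile $Q$.

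\begin{proposition}\label{p:osss}
If an algorithm determines $Z$, and $\tilde Z$ is an independent copy of $Z$, then
\[ \E|Z-\tilde Z|\le2\sum_Q\delta_Q\,I(Q). \]
\end{proposition}

\begin{proof}
Let $X=(X_Q)$ list the marked points in each tile, and let $\tilde X$ be an independent copy. Let $X^{(Q)}$ be $X$ with the entry $Q$ taken from $\tilde X$. Suppose that the algorithm, run on $X$, reveals $Q_1,\dots,Q_\tau$, and let $X^j$ be $X$ with the entries $Q_1,\dots,Q_j$ taken from $\tilde X$.

Given the first $j$ steps, the unrevealed entries of $X$ and all entries of $\tilde X$ are independent and have their original laws. Hence $X^\tau$ is a copy of $X$ that is independent of the revealed data, and so of $Z(X)$. Moreover, the event $\{\tau\ge j,\,Q_j=Q\}$ is decided by the first $j-1$ steps, and conditionally on it $(X^{j-1},X^j)$ has the law of $(X,X^{(Q)})$. By the triangle inequality,
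\[ \E|Z-\tilde Z|\le\E\sum_{j\le\tau}|Z(X^{j-1})-Z(X^j)|=\sum_Q\delta_Q\,\E|Z(X)-Z(X^{(Q)})| . \]

Now give the points of $X_Q$ and $\tilde X_Q$ independent uniform labels in $[0,1]$. As time runs from $0$ to $1$, delete each point of $X_Q$, and insert each point of $\tilde X_Q$, at the time given by its label. This turns $X$ into $X^{(Q)}$, and at each fixed time the configuration has the law of $X$. By the Mecke formula, the absolute jumps of $Z$ caused by insertions have expected sum $I(Q)$, as do those caused by deletions. Thus $\E|Z(X)-Z(X^{(Q)})|\le2I(Q)$.
\end{proof}

\subsection{The total influence}

\begin{proposition}\label{p:inf}
For every $\eps>0$ we have $I(\R^2)\le R^\eps$ once $R$ is large enough.
\end{proposition}

\begin{proof}
The function $z\mapsto\Delta(z,y)$ is Lipschitz, is bounded in absolute value by $|y|\sup g$, and vanishes outside $B(4R)$. Let $\partial_1\Delta$ be its derivative in the direction $e_1=(1,0)$.

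\smallskip
\noindent\textbf{Step 1: Moving all the points.} Given the number and the marks of the points in $B(4R)$, the variable $Z$ is a Lipschitz function of their positions, and these have a joint density. By Rademacher's theorem, this function is almost surely differentiable at the actual positions. Let $v_i$ be its derivative with respect to the first coordinate of the point $i$.

Move each of these points to $i+t\,\mathrm{sign}(v_i)e_1$, where $0<t\le1$. This increases $Z$ by $t\sum_i|v_i|+o(t)$ as $t\to0$. Since $|\nabla g_r(x)|\le C(1+|x|)^{-\alpha}$, it changes $f_r$ on $D$, and hence also $Z$, by at most $Ct\|M_0\|_D$. So $\sum_i|v_i|\le C\|M_0\|_D$. By the Mecke formula and Lemma \ref{l:tail},
\begin{equation}\label{e:grad}
\int_{\R^2}\int_\R\E|\partial_1\Delta(z,y)|\,\mu(dy)\,dz=\E\sum_i|v_i|\le C\log R .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Sliding one point.} Call $z$ \textit{vacant} if $B(z,2r)$ contains no point of $\mathcal P$. We claim that $\Delta(z,y)=0$ when $z$ is vacant. Adding $(z,y)$ changes $f_r$ only inside $B(z,r)$, and $f_r=0$ on $\partial B(z,r)$ both before and after. For either field, a horizontal crossing of $D$ in $\{f_r>\ell\}$ avoids this circle. Its diameter is at least $R>2r$, so it avoids the whole disc. The two fields thus have the same such crossings and agree on them, which proves the claim.

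Put $L=R^{\eps/2}$ and $n=\lfloor L/(4r)\rfloor$. For fixed $z$, the sites $z+4jre_1$, $1\le j\le n$, are vacant independently, each with probability $e^{-4\pi r^2}=R^{-o(1)}$. So for large $R$ the probability that none is vacant is at most $\exp(-ne^{-4\pi r^2})\le R^{-2}$. When one is vacant, we integrate $\partial_1\Delta$ along the segment joining it to $z$. This gives
\[ \E|\Delta(z,y)|\le\int_0^L\E|\partial_1\Delta(z+te_1,y)|\,dt+R^{-2}|y|\sup g . \]
Integrating over $z\in B(4R)$ and $y$, and using \eqref{e:grad}, we get $I(\R^2)\le CL\log R+C\le R^\eps$.
\end{proof}

\subsection{The sharp threshold}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Fix $\xi\in[0,R]$ and let $\Lambda=\{\xi\}\times[0,2R]$. To \textit{examine} a tile that meets $D$ is to reveal it and its eight neighbours, which determines $f_r$ on it. First examine the tiles that meet $\Lambda$. Then, for as long as possible, examine the first new tile (in some fixed order) that is joined to $\Lambda$ by a path in $D\cap\{f_r>\ell\}$ lying within examined tiles.

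When this algorithm stops, the examined tiles cover every path in $D\cap\{f_r>\ell\}$ that meets $\Lambda$, since a first exit point would belong to a tile still to be examined. In particular they cover every horizontal crossing of $D$ in $\{f_r>\ell\}$. So the algorithm determines $Z$.

Let $x_Q$ be the centre of a tile $Q$, and suppose that its first coordinate differs from $\xi$ by more than $\sqrt R$. Then $Q$ is revealed only if $D\cap\{f_r>\ell\}$ connects $B(x_Q,3r)$ to $\Lambda$. Outside the event in \eqref{e:trunc}, such a connection lies in $\{f\ge0\}$. By Theorem \ref{t:main}\,(4),
\[ \delta_Q\le R^{-1}+C\big(3r/\sqrt R\big)^{\carm}. \]
For a given $Q$, the remaining values of $\xi$ form an interval of length at most $2\sqrt R$. So the average of $\delta_Q$ over $\xi\in[0,R]$ is at most $CR^{-2\eps}$, where $\eps=\min\{\carm,1\}/5$. Averaging Proposition \ref{p:osss} over $\xi$ and applying Proposition \ref{p:inf}, we obtain
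\[ \P(Z=0)\,\E Z\le\E|Z-\tilde Z|\le CR^{-2\eps}I(\R^2)\le CR^{-\eps}. \]
By \eqref{e:trunc}, \eqref{e:dual} and Proposition \ref{p:rsw}, we have $\P(Z=0)\ge\P(H_D(f)<0)-R^{-1}\ge c$. Hence $\E Z\le CR^{-\eps}$. Finally, \eqref{e:trunc} and Markov's inequality give
\[ \P\big(H_D(f)\ge3\ell\big)\le\P(Z\ge\ell)+R^{-1}\le CR^{-\eps}, \]
which is \eqref{e:goal}.
\end{proof}

\end{document}
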